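\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\PageD}{\textsf{PageD}\xspace}
\newcommand{\PageTW}{\textsf{PageTW}\xspace}
\newcommand{\Load}{\textsf{Load}\xspace}
\newcommand{\Sweep}{\textsf{Sweep}\xspace}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Cs}{C^\star}
\SetKwProg{When}{when}{ do}{}

\title{A Short Proof for Caching with Time Windows and Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted paging with delay, requests may wait at a cost; paging with time windows is the special case of hard deadlines. Gupta, Kumar, and Panigrahi gave an $O(\log k\log n)$-competitive randomized algorithm for both problems, with $n$ pages and a cache of size $k$. Two recent papers improve this to the optimal $O(\log k)$.

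We give a short proof of the $O(\log k)$ bound. It rests on one observation: the classical analysis of fractional paging tolerates delays, except when the pages in the fractional cache are exactly the pages in the optimal cache. That case is a batching problem against a single fixed cache. The proof needs no linear program, weight classes, or potential function. Its only outside ingredient is the standard rounding theorem for classical weighted paging.
\end{abstract}

\section{Introduction}

A cache with room for $k$ out of $n$ pages must serve requests that arrive over time, and evicting a page $p$ costs its weight $w_p$. In \emph{weighted paging with delay} (\PageD), a request is a triple $(p,t,F)$, revealed at time $t$, where $F$ is a non-decreasing loss function. The request incurs loss $F(t')$ if $t'\ge t$ is the first time at which $p$ is in the cache. We wish to minimize the eviction cost plus the total loss. If every $F$ jumps from $0$ to $\infty$ after a deadline, we get \emph{weighted paging with time windows} (\PageTW).

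The main online theorem of Gupta, Kumar, and Panigrahi~\cite[Theorem~1.1]{GKP} is that both problems have $O(\log k\log n)$-competitive randomized algorithms. Born, Disser, and Thelen~\cite{BDT} and, independently, Naor and Tsachor~\cite{NT} removed the factor $\log n$, matching the lower bound for classical paging~\cite{Fiat}. This paper gives a simpler proof of the stronger bound. Let $\opt$ be the optimal offline cost, and let $W:=\sum_p w_p$.

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized online algorithm for \PageD whose expected cost on every request sequence is $O(\log(k+1))\cdot(\opt+W)$. Hence \PageD and \PageTW have $O(\log k)$-competitive algorithms against an oblivious adversary.
\end{theorem}

The additive term does not depend on the requests, and the reduction in~\cite{GKP} adds the same $W$ to the optimum. We do not treat the offline results of that paper.

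\subsection{Our Techniques}

\paragraph{One Clock.}
We run the classical fractional paging algorithm on a clock $\tau$ that advances only while some page has been kept waiting too long. Let $S$ be the set of pages that are at least partly cached, and let $\Cs$ be the optimal cache. The algorithm pays $O(|S|-k+1)$ per unit of clock time, and a standard charging argument gives $\int|S\setminus\Cs|\,d\tau=O(\log k)\cdot\opt$. So the only trouble is the ``$+1$''. In classical paging it is covered because $\Cs$ spends a slot on the page being requested. With delays, the optimum may serve that page at some other time.

\paragraph{One Bad Case.}
The clock runs only when $|S|\ge k$. In that range
\begin{equation}\label{eq:key}
|S|-k+1\;\le\;2\,|S\setminus\Cs|\qquad\text{unless } S=\Cs .
\end{equation}
Indeed, if $|S|>k$ then $|S\setminus\Cs|\ge|S|-k\ge1$, and if $|S|=k$ and $S\ne\Cs$ then $|S\setminus\Cs|\ge1$.

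Thus in the only bad case, the algorithm has the optimal cache in front of it. Whenever $S$ has exactly $k$ pages, it therefore guesses that $S=\Cs$, and occasionally borrows a slot to serve the most urgent pages outside $S$. This costs $O(1)$ per unit of clock time, so wrong guesses are paid for by~\eqref{eq:key}. Right guesses are analyzed between two consecutive moves of the optimum. There $\Cs$ is a fixed set and the price of borrowing a slot is a fixed number, so different weight scales never interact.

\subsection{Related Work}

The proof in~\cite{GKP} solves a hitting-set integer program online, and converts the solution into a schedule using a charging forest over weight classes. Naor and Tsachor~\cite{NT} keep the cache configurations from that construction. They schedule the remaining loads by solving a joint replenishment problem whose opening cost, the weight of the lightest cached page, varies with time.

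The closest proof to ours is that of Born, Disser, and Thelen~\cite{BDT}, who also combine a fractional algorithm with preemptive service and then round. They follow mirror descent paths, keep a budget for each weight level and claims on each page's delay, and charge the increases of a Bregman potential to preemptive services. Inequality~\eqref{eq:key} lets us do without this machinery. To our knowledge, its use here, together with the one meter per $k$-set that exploits it, is new.

The other ingredients are borrowed. The exponential update and the rounding are due to Bansal, Buchbinder, and Naor~\cite{BBN}. Our leases are the credits of Young's Landlord algorithm~\cite{Young}, stretched by a factor $\ln(k+1)$. Serving requests ahead of time in order of urgency comes from Azar et al.~\cite{AGGP}, and paying for such service in installments from Azar and Touitou~\cite{AT}. Cutting a page's timeline when its loss reaches its weight, and freeing a slot by evicting the lightest page, both appear in~\cite{GKP}; a charge like Claim~\ref{cl:paid} is used in~\cite{BDT}. The split between old and new requests in Lemma~\ref{lem:equal} is familiar from online joint replenishment~\cite{BKLMS}.

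\paragraph{Paper Outline.}
Section~\ref{sec:model} fixes the model and states the rounding theorem. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:cost} bounds its cost.

\section{The Model and Fractional Caches}\label{sec:model}

As in~\cite{GKP}, finitely many requests arrive at integer times, and any number of loads and evictions may be made in one step. A request that is never served pays $\sup F$. We assume $F(t)=0$ at the arrival time $t$, since every schedule pays at least $F(t)$. We start by emptying the cache, at cost at most $W$. We also assume that all weights are positive.\footnote{Pages of weight zero can be merged into one page $z$, since a slot holding one of them can run through all of them for free. We may assume that the optimum evicts $z$ only to load a page of positive weight. So raising $w_z$ to the least positive weight increases the optimum to at most $2\,\opt+W$.}

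\paragraph{Continuous Time.}
Extend each $F$ to real times: it is zero before the arrival, and linear between consecutive integers. If $F(j)<\infty=F(j+1)$, set $F(j+\theta):=F(j)+\theta/(1-\theta)$ for $0\le\theta<1$ instead. An action at real time $s$ can be carried out in step $\lfloor s\rfloor$, because no request arrives in between, and this does not increase any loss. So we may design the algorithm in continuous time. We fix an optimal schedule, which moves at integer times, and write $\Cs$ for its current cache. At any one time, arrivals come first, then the moves of the optimum, and then ours.

\paragraph{Rounding.}
A \emph{fractional cache} is a vector $x\in[0,1]^n$ with $\sum_p(1-x_p)\le k$, where $x_p$ is the missing fraction of page $p$. Raising or lowering $x_p$ by $\varepsilon$ counts as \emph{movement} $w_p\varepsilon$.

\begin{theorem}[Rounding {\cite{BBN}}]\label{thm:round}
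Let $x^0,x^1,\dots$ be fractional caches revealed online, with $x^0$ integral. One can maintain online random caches $C^0,C^1,\dots$ of at most $k$ pages such that $\Pr[p\notin C^i]=x^i_p$ for all $p$ and $i$, and the expected eviction cost is $O\big(\sum_{i,p}w_p|x^i_p-x^{i-1}_p|\big)$.
\end{theorem}

(The usual formulation has $\sum_p(1-x_p)=k$. To reduce to it, fill the slack with $k$ dummy pages of the least weight; this at most doubles the movement.)

\section{The Online Algorithm}\label{sec:alg}

We maintain a fractional cache $x$ deterministically, starting from $x_p=1$ for all $p$. The real cache is obtained by giving Theorem~\ref{thm:round} the value of $x$ at each arrival and after each change made by Algorithm~\ref{alg}.

\paragraph{Phases and Due Dates.}
At certain moments when $x_p=0$, the algorithm \emph{clears} page $p$. These moments cut time into the \emph{phases} of $p$. We call the requests for $p$ that have arrived in its current phase \emph{waiting}, even if the random cache happens to have served them. The \emph{due date} $d_p$ is the first time $s$ at which $\sum F(s)$, summed over the requests now waiting for $p$, reaches $w_p$. If there is no such time, $d_p=\infty$. Page $p$ is \emph{overdue} from time $d_p$ until the phase ends.

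\paragraph{The Clock.}
The \emph{excess} of a phase of $p$ is $\max(D-w_p,0)$, where $D$ is the sum of $F(s)$ over the requests of the phase. Here $s$ is the current time, or the end of the phase if it is over. The \emph{clock} $\tau$ is the total excess of all phases so far. In other words, it advances at the rate at which overdue pages accumulate loss.

\paragraph{Leases.}
Let $L:=\ln(k+1)$. A \emph{lease} for $p$ lasts $Lw_p$ units of clock time, unless a new lease replaces it. Let $S$ be the set of pages holding a lease. We set $x_p=1$ for $p\notin S$, and $x_p=(e^{u/w_p}-1)/k$ if the lease of $p$ began $u$ clock units ago. So $x_p$ grows from $0$ to $1$ over a full lease, with
\begin{equation}\label{eq:rate}
w_p\,\frac{dx_p}{d\tau}=x_p+\frac1k\qquad\text{for } p\in S.
\end{equation}
Page $p$ \emph{fits} if $\sum_{q\ne p}(1-x_q)\le k-1$.

\paragraph{Meters and Funds.}
Each set $A$ of $k$ pages has a \emph{meter}, which starts at zero and advances with the clock whenever $S=A$. Let $c(A)$ be the least weight of a page in $A$. Each page has a \emph{fund}, which is empty at the start of each of its phases and is \emph{full} when it equals the page's weight.

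\medskip
The algorithm applies the two rules below whenever it can, giving priority to \Sweep.

\begin{algorithm}[ht]
\DontPrintSemicolon
\When{\textup{(\Sweep) the meter of a set $A$ reaches $c(A)$}}{
  reset this meter to zero\;
  go through the pages outside $A$ by increasing due date, filling each fund in turn, until a total of $c(A)$ has been handed out or no page remains\;
  raise $x_a$ to $1$, where $a$ is a lightest page of $A$\label{l:open}\;
  \lForEach{\textup{$p\notin A$ whose fund is full}}{set $x_p\gets0$, clear $p$, and set $x_p\gets1$}
  restore $x_a$ to its previous value\;
}
\When{\textup{(\Load) an overdue page $p$ fits}}{
  give $p$ a new lease, so that $x_p=0$, and clear $p$\;
}
\caption{Serving the waiting requests}\label{alg}
\end{algorithm}

We first check that the algorithm is well defined.

\begin{claim}\label{cl:feasible}
The vector $x$ is always a fractional cache, the rules are applied finitely often, and the final clock reading $T$ is finite. In particular, all deadlines are met.
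\end{claim}

\begin{proof}
The clock only raises $x$, and \Load respects the capacity by definition. Just before a sweep for $A$ we had $S=A$, and no \Load has intervened. So $S\subseteq A$ at the sweep, and line~\ref{l:open} leaves a whole slot free.

While no request arrives, \Load applies to each page at most once. The clock cannot advance by more than $L\max_pw_p$ without a \Load, because by then $S$ is empty and every page fits. So there are finitely many loads, and $T$ is finite. Each sweep uses up at least $\min_pw_p$ of clock time, so there are finitely many sweeps. Finally, a request left waiting past its deadline would drive the clock to infinity.
\end{proof}

\section{The Cost Guarantee}\label{sec:cost}

While the clock runs, some overdue page does not fit, and so
\begin{equation}\label{eq:full}
\sum_{q\in S}(1-x_q)>k-1,\qquad\text{and hence}\qquad |S|\ge k.
\end{equation}
Define $\Lambda:=\int_0^T(|S|-k+1)\,d\tau$, and note that $T\le\Lambda$. We bound the algorithm's cost in terms of $\Lambda$, and then bound $\Lambda$ in terms of $\opt$.

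\subsection{The Cost of the Algorithm}

\begin{lemma}\label{lem:cost}
The expected cost of the algorithm is $O(\Lambda+W)$.
\end{lemma}

\begin{proof}
We start with the movement. By~\eqref{eq:rate} and~\eqref{eq:full}, the clock causes upward movement at rate
\[
\sum_{q\in S}\Big(x_q+\frac1k\Big)\;\le\;(|S|-k+1)+\frac{|S|}{k}\;\le\;2(|S|-k+1).
\]
In a sweep for $A$, the upward movement is at most $c(A)$ plus the full funds of the pages cleared. Each sweep uses up $c(A)$ of clock time and adds at most $c(A)$ to the funds, so all sweeps together contribute at most $2T$. Thus the upward movement is at most $4\Lambda$, and the downward movement is at most $4\Lambda+W$. By Theorem~\ref{thm:round}, the expected eviction cost is $O(\Lambda+W)$.

Now consider the losses in a phase of $p$. Let $\bar x$ be the value of $x_p$ just before the clearing that ends the phase. Apart from round trips within sweeps, $x_p$ does not decrease during the phase. So each request of the phase is served on arrival with probability at least $1-\bar x$, and in any case by the end of the phase. Their expected total loss is therefore at most $w_p\bar x$ plus the excess of the phase. The term $w_p\bar x$ is the downward movement at the clearing. For the last phase of $p$, which never ends, we use $w_p$ in its place. Summing over all phases, the expected loss is at most $(4\Lambda+W)+W+T$.
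\end{proof}

\subsection{Charging to the Optimum}

Call a phase of $p$ \emph{paid} if the optimum evicts $p$ during the phase, or incurs total loss at least $w_p$ on the requests that arrive in it. Give each phase the weight of its page. Different phases involve different evictions and requests, so
\begin{equation}\label{eq:paid}
\text{the paid phases have total weight at most }\opt.
\end{equation}

\begin{claim}\label{cl:paid}
Suppose that at some moment, at time $t$, page $p$ has due date $d_p<\infty$, and that $p\notin\Cs$ from this moment until time $\max(t,d_p)$. Then the current phase of $p$ is paid.
\end{claim}

\begin{proof}
If the optimum does not evict $p$ during the phase, then it has not held $p$ since the phase began. So it serves none of the waiting requests before time $d_p$, and loses at least $w_p$ on them.
\end{proof}

The next two lemmas handle the two cases of~\eqref{eq:key}.

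\begin{lemma}\label{lem:differ}
$\int_0^T|S\setminus\Cs|\,d\tau\le2L\cdot\opt$.
\end{lemma}

\begin{proof}
A lease for $p$ contributes at most $Lw_p$ to the integral, and only if $p\notin\Cs$ at some moment of the lease. Consider such a lease. It begins with a \Load, which ends one phase of $p$ and starts the next. The lease lies inside the latter phase, since sweeps clear only pages without a lease.

If $p\notin\Cs$ at the \Load, then the phase that ends there is paid by Claim~\ref{cl:paid}, because $p$ is overdue. Otherwise the optimum evicts $p$ during the lease, and the phase that starts there is paid. Each paid phase is charged by at most two leases, so the lemma follows from~\eqref{eq:paid}.
\end{proof}

\begin{lemma}\label{lem:equal}
The total clock time during which $S=\Cs$ is at most $4\,\opt+2W$.
\end{lemma}

\begin{proof}
The times at which the optimum moves cut the timeline into open intervals. Fix such an interval $(a,b)$, where $b$ may be infinite, and let $A$ be the optimal cache during it. By~\eqref{eq:full} we may assume $|A|=k$. Write $c:=c(A)$. We must bound how far the meter of $A$ advances during $(a,b)$.

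Let $t_1<\dots<t_m$ be the times of the sweeps for $A$ in $(a,b)$. The meter advances by exactly $c$ from each $t_i$ to $t_{i+1}$, and by at most $2c$ in the rest of the interval. Since the optimal cache is full, its first move at time $b$ evicts a page of weight at least $c$. We charge the $2c$ to this eviction, or to $W$ if $b=\infty$. Over all intervals, these charges total at most $2\,\opt+2W$.

It remains to charge $c$ for each $i<m$. We use the due dates as they stand at the start of the sweep at $t_i$. There are two cases.

\medskip\noindent
\emph{Case 1: the sweep at $t_i$ fails to clear some page $p\notin A$ with $d_p\le t_{i+1}$.}
Then the money ran out before the fund of $p$ was full. So all of $c$ went to pages $q\notin A$ with $d_q\le t_{i+1}<b$. By Claim~\ref{cl:paid}, their current phases are paid. A phase never receives more than its weight in total. By~\eqref{eq:paid}, the charges in this case, over all intervals, sum to at most $\opt$.

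\medskip\noindent
\emph{Case 2: the sweep at $t_i$ clears every page $p\notin A$ with $d_p\le t_{i+1}$.}
Then, for each $p\notin A$, the requests still waiting after the sweep accumulate loss less than $w_p$ by time $t_{i+1}$. So the excess that $p$ generates during $(t_i,t_{i+1}]$ is at most the sum of $F(t_{i+1})$ over the requests for $p$ that arrive in $(t_i,t_{i+1}]$.

While $S=A$, every page of $A$ fits and is cleared as soon as it is overdue. So all $c$ units on the meter are excess of pages outside $A$. It follows that the requests for such pages that arrive in $(t_i,t_{i+1}]$ have total loss at least $c$ at time $t_{i+1}$. The optimum serves none of them before time $b$, so it pays this loss. The intervals $(t_i,t_{i+1}]$ are all disjoint, so the charges in this case also sum to at most $\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:full}, inequality~\eqref{eq:key} applies whenever the clock runs. When $S=\Cs$, the integrand of $\Lambda$ equals $1$. So Lemmas~\ref{lem:differ} and~\ref{lem:equal} give
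\[
\Lambda\;\le\;\big(4\ln(k+1)+4\big)\,\opt+2W,
\]
and Lemma~\ref{lem:cost} completes the proof.
\end{proof}

\end{document}
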